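\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\LQ}{\Lambda_{\mathbb{Q}}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Exponentiating The Restricted Nullcone In Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
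Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p>0$, with no assumption on $p$. We show that Serre's exponential maps on unipotent radicals extend to a canonical $G$-equivariant homeomorphism from the restricted nullcone onto the variety of solutions of $u^p=1$ in $G$, which carries lines to one-parameter subgroups. This map is an isomorphism of varieties exactly when $p$ is not a torsion prime for $G$, and it extends to a Springer isomorphism exactly when $p$ is separably good, the case treated by P. Sobaje. In particular, every element of order $p$ has a canonical saturation, even when $p$ is bad.
\end{abstract}

\maketitle

Let $G$ be a connected reductive group with Lie algebra $\g$, over an algebraically closed field $k$ of characteristic $p>0$. Inside the nilpotent variety $\N(\g)$ and the unipotent variety $\U(G)$ lie the closed subvarieties
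$$\N_1(\g)=\{X \mid X^{[p]}=0\}, \qquad \U_1(G)=\{u\mid u^p=1\}.$$
Call a parabolic subgroup $P$ \textit{restricted} if its counterpart in characteristic $0$ has unipotent radical of nilpotence class less than $p$. For such $P$, J.-P. Serre observed that the exponential map can be reduced modulo $p$, giving an isomorphism $\varepsilon_P:\fu_P\to U_P$ from the Lie algebra of the unipotent radical to the radical itself \cite[\S 5]{Sei}.

For $G$ simple and $p$ separably good, P. Sobaje \cite[Theorem 4.1]{So1} proved that all of the maps $\varepsilon_P$ are restrictions of one Springer isomorphism $\N(\g)\to\U(G)$, which moreover respects $p$-th powers and yields embeddings of Witt groups. In \cite{So3}, with contributions from P. Deligne, he constructed such isomorphisms uniformly and parameterized them. In \cite{So2} he obtained a canonical bijection $\N_1(\g)\to\U_1(G)$ for all good $p$, following J. Carlson, Z. Lin and D. Nakano \cite{CLN}. All of this work requires $p$ to be good, as does G. Seitz's theorem that an element of order $p$ lies in a canonical one-parameter subgroup \cite{Sei}. For bad $p$, the varieties $\N_1(\g)$ and $\U_1(G)$ and the overgroups of elements of order $p$ have been studied case by case \cite{L,PST,UGA}.

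In this paper we drop the hypothesis on $p$ and determine what remains true. Theorem \ref{main} says that in \textit{every} characteristic there is a canonical $G$-equivariant homeomorphism $\exp:\N_1(\g)\to\U_1(G)$ which restricts to each $\varepsilon_P$ and sends lines to one-parameter subgroups. It is an isomorphism of varieties if and only if $p$ is not a torsion prime for $G$, and for a torsion prime there is no injective equivariant morphism $\N_1(\g)\to G$ at all. It extends to an equivariant morphism on $\N(\g)$ if and only if $p$ is separably good; the ``if'' here is Sobaje's theorem, which we quote. Some restriction to a part of $\N(\g)$ is unavoidable, since Springer isomorphisms exist neither for bad $p$ \cite{Sp} nor when $p$ divides the order of the fundamental group \cite{Co}. Indeed the first assertion already fails if $p$-th powers are replaced by $p^2$-th powers (Remark \ref{sharp}).

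The main difficulty is that restricted parabolics no longer account for all of $\N_1(\g)$. For instance, $E_8$ has no proper one when $p=2$. We use instead the terms $\g(\lambda;\geq 1)$ of the filtrations defined by rational cocharacters $\lambda$ whose weights on $\g$ are less than $p$. The key step is to show that these subalgebras cover $\N_1(\g)$, and that the corresponding subgroups cover $\U_1(G)$. In good characteristic this is a form of the order formula (see \cite[\S 7]{M}). Our proof works for all $p$ and uses no classification. It combines the instability theory of G. Kempf and G. Rousseau with a degeneration of semisimple orbits in the spirit of W. Borho and H. Kraft \cite{BK}.

\section{Preliminaries}

\subsection{Notation and Conventions}

Varieties are reduced, and $C_G(\cdot)$ denotes a centralizer in the group of $k$-points. A dot denotes conjugation or the adjoint action. Fix a maximal torus $T$, with root system $\Phi$ and cocharacter lattice $\Lambda$, and put $\LQ=\Lambda\otimes\Q$. The group $G$ comes from a split reductive group scheme over $\Zp$. We fix a Chevalley system of root homomorphisms $\varphi_\alpha$ over $\Zp$, with tangent vectors $e_\alpha$ normalized so that $[e_\alpha,e_{-\alpha}]=h_\alpha:=d\alpha^\vee(1)$.

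Let $\pi_1$ be the torsion subgroup of $\Lambda/\Z\Phi^\vee$. Its order is the degree of the simply connected cover of the derived group. The prime $p$ is \textit{good} if it divides no coefficient of the highest root $\theta$ of any component of $\Phi$, and \textit{separably good} if in addition $p\nmid|\pi_1|$. It is a \textit{torsion prime} for $G$ \cite{St} if it divides $|\pi_1|$, or divides a coefficient of some $\theta^\vee$ with respect to the simple coroots. The primes of the second kind are $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\geq4$) and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$. Thus separably good means good and non-torsion. A non-torsion prime is bad only if $p=2$ and $\Phi$ has a component $C_n$ ($n\ge2$), or $p=3$ and $\Phi$ has a component $G_2$.

\subsection{Rational Cocharacters And Instability}

A rational cocharacter $\lambda$ of $G$ is a $G$-conjugate of an element of $\LQ$. It grades $\g$ by weight spaces $\g(\lambda;r)$, $r\in\Q$, and defines a parabolic subgroup $P_\lambda$ with Levi factor $L_\lambda$. Put
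$$\fu_\lambda=\g(\lambda;\ge1)=\bigoplus_{r\ge1}\g(\lambda;r).$$
For $\lambda\in\LQ$, let $U_\lambda$ be generated by the root subgroups with $\alpha(\lambda)\ge1$. Both $\fu_\lambda$ and $U_\lambda$ are stable under $P_\lambda$. Note that $U_\lambda$ can be smaller than the unipotent radical of $P_\lambda$.

We call $\lambda\in\LQ$ \textit{restricted} if $\alpha(\lambda)<p$ for all $\alpha\in\Phi$. A standard parabolic subgroup $P$ equals $P_\lambda$ for some $\lambda$ taking only the values $0$ and $1$ on the simple roots. Then $\fu_P=\fu_\lambda$, and $P$ is restricted if and only if $\lambda$ is. For good $p$ this is equivalent to $U_P$ having nilpotence class less than $p$.

Fix a positive definite rational form on $\LQ$ invariant under the Weyl group, and extend its norm to all rational cocharacters by conjugation. For $0\ne X\in\N(\g)$, a rational cocharacter $\lambda$ is \textit{optimal} for $X$ if $X\in\fu_\lambda$ and $\|\lambda\|$ is minimal subject to this.

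\begin{thm}\label{kempf}\cite{K,R}
Every $0\neq X\in\N(\g)$ has an optimal rational cocharacter $\lambda$, and the subgroup $P(X)=P_\lambda$ does not depend on the choice of $\lambda$.
\end{thm}

Nonzero multiples of $X$ have the same optimal cocharacters as $X$. Hence an element of $G$ stabilizing the line $kX$ normalizes $P(X)$, and so lies in $P(X)$.

\subsection{Serre's Exponential}

Serre's construction applies to any restricted $\lambda$. We include the argument, which follows \cite[\S 5]{Sei}.

\begin{lemma}\label{serre}
Let $\lambda\in\LQ$ be restricted. The exponential map in characteristic $0$ is defined over $\Zp$ on $\fu_\lambda$, and reduces to an isomorphism of varieties $\varepsilon_\lambda:\fu_\lambda\to U_\lambda$ with the following properties.
\begin{enumerate}
\item It is $P_\lambda$-equivariant, and $n\cdot\varepsilon_\lambda(X)=\varepsilon_{n\cdot\lambda}(n\cdot X)$ for $n\in N_G(T)$.
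\item For $X\in\fu_\lambda$, the map $t\mapsto\varepsilon_\lambda(tX)$ is a homomorphism $\Ga\to G$ with differential $X$.
\item If $\nu\in\LQ$ is also restricted, then $\varepsilon_\lambda$ and $\varepsilon_\nu$ agree on $\fu_\lambda\cap\fu_\nu$ and map it onto $U_\lambda\cap U_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be a closed set of roots with $\alpha(\lambda)\ge1$ for all $\alpha\in\Sigma$. Let $\fu_\Sigma$ and $U_\Sigma$ be the corresponding Lie algebra and group scheme over $\Zp$. A bracket of $p$ elements of $\fu_\Sigma$ has weights at least $p$, so it vanishes. In degrees less than $p$ the Baker--Campbell--Hausdorff formula has coefficients in $\Zp$, so it defines a product $*$ on $\fu_\Sigma$. Order $\Sigma=\{\alpha_1,\dots,\alpha_N\}$, and map $\mathbb{A}^N$ to $U_\Sigma$ and to $\fu_\Sigma$ by sending $(c_i)$ to
$$\varphi_{\alpha_1}(c_1)\cdots\varphi_{\alpha_N}(c_N)\qquad\text{and}\qquad c_1e_{\alpha_1}*\cdots*c_Ne_{\alpha_N}.$$
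The first map is an isomorphism over $\Zp$. So is the second, because its $e_{\alpha_i}$-coordinate is $c_i$ plus a polynomial in the $c_j$ with $\alpha_j(\lambda)<\alpha_i(\lambda)$. The resulting isomorphism $\fu_\Sigma\to U_\Sigma$ is the exponential map over $\Q$. Taking $\Sigma$ as large as possible gives $\varepsilon_\lambda$.

An identity between morphisms of flat affine $\Zp$-schemes can be checked over $\Q$. This gives (2), and also (1), since the Weyl group has representatives over $\Zp$. For (3), take $\Sigma=\{\alpha\mid\alpha(\lambda)\ge1,\ \alpha(\nu)\ge1\}$. Both maps restrict to the isomorphism $\fu_\Sigma\to U_\Sigma$, for the same reason. Finally $U_\lambda\cap U_\nu=U_\Sigma(k)$, because a closed $T$-stable subgroup of $U_\lambda$ is generated by the root subgroups it contains \cite[14.4]{B}.
\end{proof}

For a restricted parabolic $P=P_\lambda$ with $\lambda$ as in the previous subsection, $\varepsilon_\lambda$ is Serre's map $\varepsilon_P$.

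\subsection{Results In Good Characteristic}

The next two theorems are used only for the last part of Theorem \ref{main}. We write $\mathcal{W}_m$ for the group of Witt vectors of length $m$.

\begin{thm}\label{sobaje}\cite[Theorem 4.1]{So1}
Suppose that $G$ is simple and $p$ is separably good. There is a $G$-equivariant isomorphism $\phi:\N(\g)\to\U(G)$ which agrees with $\varepsilon_P$ for every restricted $P$ and satisfies:
\begin{enumerate}[(i)]
\item $\phi(X^{[p]})=\phi(X)^p$ for all $X$;
\item if $X\neq0$ and $m$ is minimal with $X^{[p^m]}=0$, then $(a_i)\mapsto\prod_{i=0}^{m-1}\phi(a_iX^{[p^i]})$ is an injective morphism $\mathcal{W}_m\to G$.
\end{enumerate}
\end{thm}

\begin{thm}\label{npv}\cite{NPV}, \cite[Theorem 2]{CLN}
If $G$ is simple and $p$ is good, then $\N_1(\g)=G\cdot\fu_P$ for some restricted parabolic subgroup $P$.
\end{thm}

\section{Existence In Every Characteristic}

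We begin with elements that are homogeneous for an optimal cocharacter. The point is that such an element is a limit of conjugates of multiples of a toral element, and that this toral element depends on the cocharacter only modulo $p$.

\begin{prop}\label{key}
Let $0\ne X\in\N_1(\g)$. Suppose that $\lambda\in\LQ$ is optimal for $X$ and that $X\in\g(\lambda;1)$. Then $\lambda$ is restricted.
\end{prop}

\begin{proof}
Let $M\supseteq T$ be the connected reductive subgroup with root system $\Psi=\{\alpha\in\Phi\mid\alpha(\lambda)\in\Z\}$, so that $X\in\fm=\Lie(M)$. Let $\bar M$ be the adjoint group of $M$, and use bars for images in $\bar M$ and in its Lie algebra $\bar\fm$. The cocharacter lattice of $\bar T$ is $\mathrm{Hom}(\Z\Psi,\Z)$. Hence each $\nu\in\lambda+p\Lambda$ defines a cocharacter $\bar\nu$ of $\bar T$, and all of these have the same differential $h=d\bar\nu(1)\in\Lie(\bar T)$.

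We have $h^{[p]}=h$, $[h,\bar X]=\bar X$ and $\bar X^{[p]}=0$. Jacobson's formula therefore gives $(h+c\bar X)^{[p]}=h+c\bar X$ for all $c\in k$, so this element is semisimple. It lies in $h+\Lie(R)$, where $R$ is the unipotent radical of the parabolic subgroup of $\bar M$ defined by $\bar\lambda$. By \cite[11.8]{B}, applied to the solvable group $\bar TR$, it is $R$-conjugate to an element of $\Lie(\bar T)$, which can only be $h$. Thus for every $s\in k^\times$ there is $g_s\in\bar M$ with
$$g_s\cdot(sh)=sh+\bar X.$$

Now fix $\nu\in\lambda+p\Lambda$. Let $Q$ be the parabolic subgroup of $\bar M$ defined by $\bar\nu$. Since $\bar\nu$ is integral, $\fv=\bar\fm(\bar\nu;\ge1)$ is the Lie algebra of the unipotent radical of $Q$. The Levi factor of $Q$ fixes $h$, so $sh+\fv$ is $Q$-stable for every $s\in k$. We may therefore form the closed subvariety
$$\mathcal{Z}=\{(gQ,s)\in\bar M/Q\times\mathbb{A}^1\mid g^{-1}\cdot(sh+\bar X)\in sh+\fv\},$$
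which is proper over $\mathbb{A}^1$. Put $C=C_{\bar M}(h)$. For $s\ne0$ the fibre $\mathcal{Z}_s$ contains $g_sCQ/Q$. By properness and the semicontinuity of fibre dimension,
\begin{equation}\label{fibre}
\mathcal{Z}_0\neq\emptyset\qquad\text{and}\qquad\dim\mathcal{Z}_0\ge\dim CQ/Q.
\end{equation}

Let $g\in M$ be such that $\bar gQ\in\mathcal{Z}_0$. The map $\fm\to\bar\fm$ is bijective on root spaces, and its kernel is central in $\fm$ and contained in $\Lie(T)$. So $g^{-1}\cdot X=X'+z$, with $X'\in\fm(\nu;\ge1)$ nilpotent and $z$ central and semisimple. As $X$ is nilpotent, $z=0$. We conclude that
\begin{equation}\label{member}
X\in\fu_{g\cdot\nu}\qquad\text{whenever } \bar gQ\in\mathcal{Z}_0.
\end{equation}

For $\alpha\in\Phi$, apply this with $\nu=\lambda-p\alpha^\vee$. By \eqref{fibre}, \eqref{member} and the optimality of $\lambda$,
$$0\le\|\lambda-p\alpha^\vee\|^2-\|\lambda\|^2=p\,\|\alpha^\vee\|^2\,(p-\alpha(\lambda)).$$
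Hence $\alpha(\lambda)\le p$.

Suppose that $\alpha(\lambda)=p$, and now take $\nu=\lambda$. Then $\alpha\in\Psi$ and $d\alpha(h)=0$, so the root subgroup of $\bar M$ for $-\alpha$ lies in $C$. It does not lie in $Q$, so $\dim\mathcal{Z}_0\ge1$ by \eqref{fibre}. On the other hand, if $\bar gQ\in\mathcal{Z}_0$ then $g\cdot\lambda$ is optimal for $X$ by \eqref{member}. Theorem \ref{kempf} gives $gP_\lambda g^{-1}=P_\lambda$, so $g\in P_\lambda\cap M$ and $\bar g\in Q$. Thus $\mathcal{Z}_0$ is a single point, a contradiction.
\end{proof}

We pass to arbitrary elements by taking leading terms. The middle step of the next proof is one direction of the Kirwan--Ness criterion, whose version for unipotent elements is due to M. Clarke and A. Premet \cite{CP}.

\begin{prop}\label{cover}
With $\lambda$ ranging over the restricted elements of $\LQ$, we have
$$\N_1(\g)=\bigcup_\lambda G\cdot\fu_\lambda,\qquad\U_1(G)=\bigcup_\lambda G\cdot U_\lambda.$$
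\end{prop}

\begin{proof}
Embed $G$ in some $GL(V)$. If $\lambda$ is restricted and $X\in\fu_\lambda$, then $X^{[p]}=X^p\in\g(\lambda;\ge p)=0$ and $\varepsilon_\lambda(X)^p=\varepsilon_\lambda(pX)=1$. This proves the inclusions $\supseteq$.

We prove the reverse inclusions together. Let $y$ be a nonzero element of $\N_1(\g)$ or a nontrivial element of $\U_1(G)$, and let $A_\lambda$ stand for $\fu_\lambda$ or $U_\lambda$ accordingly. Some conjugate of $y$ lies in $A_\lambda$ for some $\lambda\in\LQ$, namely for one taking the value $1$ on all simple roots. Choose $\lambda$ of minimal norm with this property. The minimum exists because, for each of the finitely many subsets $\Sigma\subseteq\Phi$, the polyhedron $\{\nu\mid\alpha(\nu)\ge1\text{ for }\alpha\in\Sigma\}$ is either empty or has a rational point of least norm. Note that $\lambda\neq0$.

We may assume that $y\in A_\lambda$. Write $y=\sum c_\alpha e_\alpha$ or $y=\prod\varphi_\alpha(c_\alpha)$, over the roots with $\alpha(\lambda)\ge1$, and put
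$$X=\sum_{\alpha(\lambda)=1}c_\alpha e_\alpha.$$
In $\End(V)$ the element $y$, respectively $y-1$, equals $X$ plus terms of $\lambda$-weight greater than $1$. Its $p$-th power is zero, and the component of weight $p$ of this power is $X^p$. Hence $X^{[p]}=0$. The same description shows that replacing $y$ by $l\cdot y$, for $l\in L_\lambda$, replaces $X$ by $l\cdot X$.

We claim that $X\ne0$ and that $\lambda$ is optimal for $X$. If not, there is a rational cocharacter $\nu$ with $X\in\fu_\nu$ and $\|\nu\|<\|\lambda\|$, such that $P_\nu$ contains the torus $S$ which is the image of a multiple of $\lambda$. Indeed, take $\nu=0$ if $X=0$. Otherwise take $\nu$ optimal for $X$, and use the fact that $S$ stabilizes $kX$.

Choose a maximal torus $T'$ of $P_\nu$ containing $S$. Conjugating $\nu$ by an element of $P_\nu$ does not change $\fu_\nu$, so we may assume that $\nu$ is a rational cocharacter of $T'$. Both $T$ and $T'$ are maximal tori of $L_\lambda$. After conjugating $y$, $X$ and $\nu$ by an element of $L_\lambda$, we therefore have $\nu\in\LQ$. Now every root $\alpha$ with $c_\alpha\ne0$ satisfies either $\alpha(\lambda)>1$, or $\alpha(\lambda)=1$ and $\alpha(\nu)\ge1$. So $y\in A_{\lambda'}$ for $\lambda'=(1-\delta)\lambda+\delta\nu$, with $\delta>0$ small and rational. Since $\|\lambda'\|<\|\lambda\|$, this contradicts the choice of $\lambda$ and proves the claim.

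Proposition \ref{key} now shows that $\lambda$ is restricted.
\end{proof}

It remains to glue the maps $\varepsilon_\lambda$. For this we use the Bruhat decomposition, as was done for parabolic subgroups in \cite[\S 3]{So2}.

\begin{thm}\label{glue}
There is a unique $G$-equivariant map $\exp:\N_1(\g)\to\U_1(G)$ which agrees with $\varepsilon_\lambda$ on $\fu_\lambda$ for every restricted $\lambda$. It is bijective, its graph $\Gamma\subseteq\g\times G$ is closed, and the projections of $\Gamma$ to $\N_1(\g)$ and to $\U_1(G)$ are finite. In particular $\exp$ is a homeomorphism.
\end{thm}

\begin{proof}
Let $\lambda,\nu$ be restricted, and suppose that $X\in\fu_\lambda$ and $g\cdot X\in\fu_\nu$. Write $g=bnb'$ with $b\in P_\nu$, $n\in N_G(T)$ and $b'\in P_\lambda$. Then $X'=nb'\cdot X$ lies in $\fu_{n\cdot\lambda}\cap\fu_\nu$, and Lemma \ref{serre} gives
$$g\cdot\varepsilon_\lambda(X)=b\cdot\varepsilon_{n\cdot\lambda}(X')=b\cdot\varepsilon_\nu(X')=\varepsilon_\nu(g\cdot X).$$
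By Proposition \ref{cover}, the rule $\exp(g\cdot X)=g\cdot\varepsilon_\lambda(X)$ therefore defines a map on all of $\N_1(\g)$, and it is the only possible one. By Lemma \ref{serre}(3), the maps $\varepsilon_\lambda^{-1}$ agree on the intersections $U_\lambda\cap U_\nu$. So the same argument glues them to a map on $\U_1(G)$, which is inverse to $\exp$.

There are only finitely many distinct subspaces $\fu_\lambda$, and $\Gamma$ is the union of the images of the morphisms
$$G\times^{P_\lambda}\fu_\lambda\longrightarrow\g\times G,\qquad[g,X]\mapsto(g\cdot X,\ g\cdot\varepsilon_\lambda(X)).$$
The source embeds as a closed subvariety of $G/P_\lambda\times\g$ and, by means of $\varepsilon_\lambda$, of $G/P_\lambda\times G$. It is thus proper over $\g$ and over $G$. Hence $\Gamma$ is closed, and is proper over $\N_1(\g)$ and over $\U_1(G)$. Both projections are bijective, so they are finite and are homeomorphisms.
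\end{proof}

\section{An Isomorphism For Non-Torsion Primes}

The map $\exp$ need not be a morphism. For $PGL_2$ with $p=2$ it is given by
$$ae_\alpha+be_{-\alpha}\longmapsto\begin{bmatrix}1+\sqrt{ab}&a\\ b&1+\sqrt{ab}\end{bmatrix}.$$
In this section we show that such inseparability occurs only at torsion primes.

\begin{lemma}\label{criterion}
Suppose that $\psi:G\to A$ and $F:\g\to A$ are morphisms to a vector space, that $d\psi_1$ and $dF_0$ are injective, and that $\psi\circ\exp=F$ on $\N_1(\g)$. Then $\exp$ is an isomorphism of varieties.
\end{lemma}

\begin{proof}
A tangent vector $(v,w)$ to $\Gamma$ at $(0,1)$ satisfies $dF_0(v)=d\psi_1(w)$, so $v=0$ if and only if $w=0$. Both projections of $\Gamma$ are therefore unramified at $(0,1)$. Their ramification loci are closed and $G$-stable, and every $G$-orbit in $\Gamma$ has $(0,1)$ in its closure. So both projections are unramified everywhere. A finite, bijective, unramified morphism of varieties over $k$ is an isomorphism.
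\end{proof}

\begin{prop}\label{iso}
If $p$ is not a torsion prime for $G$, then $\exp$ is an isomorphism of varieties.
\end{prop}

\begin{proof}
The simply connected cover $\tilde G$ of the derived group maps to $G$ by a finite unramified morphism, since $p\nmid|\pi_1|$. This identifies the nilpotent varieties, and also the unipotent varieties, of the two groups, compatibly with $p$-th powers and with $\exp$. As $\tilde G$ is a product of simple groups, we may assume that $G$ is simple and simply connected. We apply Lemma \ref{criterion}, using a representation $\rho:G\to GL(V)$ which is defined over $\Zp$ and has injective differential. We identify $\g$ with its image in $\End(V)$.

First let $G$ be $SL_n$ or $Sp_{2n}$, with $V$ the natural module and $p$ arbitrary. Take $A=\End(V)$, $\psi=\rho$ and $F(X)=\sum_{i=0}^{p-1}X^i/i!$. The difference of two distinct weights of $V$ is a root, so a restricted $\lambda$ has weights less than $p$ on $\End(V)$. Hence $X^p=0$ for $X\in\fu_\lambda$ already in characteristic $0$, and $\psi\circ\varepsilon_\lambda=F$ holds over $\Zp$. By equivariance, $\psi\circ\exp=F$.

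Next let $G=G_2$ and $p=3$, with $V$ the $7$-dimensional module and $\psi,F$ as before. Let $\alpha$ and $\beta$ be the long and short simple roots, and define $\omega\in\LQ$ by $\alpha(\omega)=1$, $\beta(\omega)=0$. The highest root is $2\alpha+3\beta$. So $\omega$ is restricted, and every dominant restricted $\lambda$ has $\beta(\lambda)<1$, whence $\fu_\lambda\subseteq\fu_\omega$. Thus $\N_1(\g)=G\cdot\fu_\omega$ by Proposition \ref{cover}. The weights of $\omega$ on $V$ are $-1,0,1$, and we conclude as before.

In the remaining cases $p$ is good, and $G$ is a spin group or an exceptional group. Let $V$ be the orthogonal module or the adjoint module respectively. The trace form of $V$ is nondegenerate on $\g$ \cite[I.5.3]{SS}. As in \cite{BR} and \cite{So3}, orthogonal projection then gives an equivariant linear retraction $\pr:\End(V)\to\g$ defined over $\Zp$. Take $A=\g$ and
$$\psi(g)=\pr(\rho(g)-1),\qquad F(X)=\sum_{i=1}^{p-1}\frac{\pr(X^i)}{i!}.$$
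Both $d\psi_1$ and $dF_0$ are the identity. In characteristic $0$, if $\lambda$ is restricted and $X\in\fu_\lambda$, then $\pr(X^i)\in\g(\lambda;\ge i)=0$ for $i\ge p$. So again $\psi\circ\varepsilon_\lambda=F$ over $\Zp$, and $\psi\circ\exp=F$.
\end{proof}

\section{Obstructions In Small Characteristic}

We will use the following observation several times. If $\E$ is a $G$-equivariant morphism from $\N_1(\g)$ or $\N(\g)$ to $G$, then it is equivariant on points with values in any $k$-algebra. So the scheme-theoretic stabilizer of $X$ centralizes $\E(X)$. Passing to Lie algebras gives, for every $Y\in\g$,
\begin{equation}\label{fix}
[X,Y]=0\quad\Longrightarrow\quad\E(X)\cdot Y=Y.
\end{equation}

\begin{lemma}\label{subsystem}
Let $p$ be a torsion prime for $G$. There is a nonempty set $J\subseteq\Phi$ which is a base of $\Phi\cap\Z J$, has type $rA_{p-1}$ for some $r$, and satisfies $\sum_{\alpha\in J}c_\alpha h_\alpha=0$ in $\g$ with all $c_\alpha\in\mathbb{F}_p^\times$.
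\end{lemma}

\begin{proof}
Suppose first that $p$ divides a coefficient of $\theta^\vee$ for some component of $\Phi$. The coroots of the extended Dynkin diagram of this component satisfy a relation $\sum n_\alpha\alpha^\vee=0$ with $n_{-\theta}=1$. Let $J=\{\alpha\mid p\nmid n_\alpha\}$ and $c_\alpha=n_\alpha$. Then $J$ is a proper subset of the extended diagram. It is therefore a base of the system of roots that are integral at a general point of the corresponding face of the alcove, and this system is $\Phi\cap\Z J$. Reading off the $n_\alpha$, one finds that $J$ has the following type.
$$\begin{array}{c|ccccccc}
 &B_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
p=2&3A_1&4A_1&2A_1&3A_1&4A_1&4A_1&4A_1\\
p=3&&&&2A_2&3A_2&3A_2&3A_2\\
p=5&&&&&&&2A_4
\end{array}$$

Suppose instead that $p$ divides $|\pi_1|$. Then there is a nontrivial relation $\sum c_\alpha h_\alpha=0$ over $\mathbb{F}_p$ among the simple roots; let $J$ be its support. On each component of $\Phi$, the vector $(c_\alpha)$ is a null vector of the Cartan matrix modulo $p$. In Bourbaki's numbering, the nonzero null vectors have these supports:
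\begin{itemize}
\item for $A_{n-1}$ with $p\mid n$, the nodes not divisible by $p$;
\item for $p=2$: $\{n\}$ in $B_n$; the odd nodes in $C_n$; $\{2,5,7\}$ in $E_7$; and in $D_n$ the set $\{n-1,n\}$ or, when $n$ is even, $\{1,3,\dots,n-3\}$ together with one of $n-1$ and $n$;
\item for $p=3$: $\{1,3,5,6\}$ in $E_6$.
\end{itemize}
Each is a disjoint union of diagrams $A_{p-1}$.
\end{proof}

The first part of the next proposition was proved for $PGL_p$, in the form that there is no nonconstant equivariant morphism $\N(\g)\to\U(G)$, by S. Cotner \cite{Co}.

\begin{prop}\label{torsion}
Let $p$ be a torsion prime for $G$. There are commuting elements $X,Y\in\N_1(\g)$, with $X\ne0$, such that every $G$-equivariant map $\E:\N_1(\g)\to G$ has the following properties.
\begin{enumerate}
\item If $\E$ is a morphism, then $\E(X)=\E(0)$.
\item If $t\mapsto\E(tX)$ is a homomorphism of algebraic groups with differential $X$, then $\E(tX)\cdot Y\ne Y$ for some $t$.
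\end{enumerate}
\end{prop}

\begin{proof}
With $J$ as in Lemma \ref{subsystem}, put $X=\sum_{\alpha\in J}e_\alpha$ and $Y=\sum_{\alpha\in J}c_\alpha e_{-\alpha}$. Then $[X,Y]=\sum c_\alpha h_\alpha=0$. Let $S=\bigcap_{\alpha\in J}\ker\alpha$, a diagonalizable subgroup scheme of $T$. Its centralizer is smooth, with Lie algebra $\g^S$ \cite[A.8.10]{CGP}. The identity component $H$ of this centralizer is thus the reductive subgroup containing $T$ with roots $\Phi\cap\Z J$. Choose $\lambda\in\Lambda$ taking the same value $d>0$ on all of $J$.

Let $\pi:(SL_p)^r\to H$ be the simply connected cover of the derived group of $H$. It is an isomorphism on the upper unitriangular subgroups, and $\ker d\pi$ consists of tuples of scalar matrices. Lift $X$ and $Y$ to tuples $(X_i)$ and $(Y_i)$, where $X_i$ is an upper triangular nilpotent Jordan block and $Y_i$ is strictly lower triangular. In particular $X,Y\in\N_1(\g)$. The tuple $([X_i,Y_i])$ lies in $\ker d\pi$, and each entry is nonzero because the $c_\alpha$ are. So $[X_i,Y_i]=b_iI$ with $b_i\ne0$. For any polynomial $f$ with $f(0)=1$ it follows that
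\begin{equation}\label{weyl}
f(X_i)\cdot Y_i=Y_i+b_i\,f'(X_i)f(X_i)^{-1}.
\end{equation}

(1) Since $\E(0)$ is central, we may assume that $\E(0)=1$. The group scheme $S$ fixes $tX$, so the curve $t\mapsto\E(tX)$ lies in $H$. Put $u=\E(X)$. As $\lambda(c)\cdot u=\E(c^dX)$ tends to $1$ when $c\to0$, we have $u=\pi(u_1,\dots,u_r)$ with each $u_i$ upper unitriangular. By \eqref{fix}, $u$ fixes both $X$ and $Y$. The first condition means that $u_i$ commutes with $X_i$, so $u_i=f(X_i)$ with $f(0)=1$ and $\deg f<p$. The second means that $u_i\cdot Y_i-Y_i$ is scalar. By \eqref{weyl}, $f'=af$ for some $a\in k$. Comparing degrees gives $a=0$, and then $f=1$ because $\deg f<p$. Thus $u=1$.

(2) Let $e(z)=\sum_{j<p}z^j/j!$, so that $e'(z)=e(z)+z^{p-1}$. The map $\gamma(t)=\pi(e(tX_1),\dots,e(tX_r))$ is a homomorphism with differential $X$. By \eqref{weyl} we have $e(tX_i)\cdot Y_i=Y_i+b_itI+b_it^pX_i^{p-1}$, and therefore
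$$\gamma(t)\cdot Y=Y+t^pY',\qquad 0\neq Y'=d\pi\big((b_iX_i^{p-1})_i\big)\in\g^S.$$
The homomorphisms $\gamma(t)$ and $\E(tX)$ have the same differential, so they agree on the first Frobenius kernel of $\Ga$. Hence in $G(k[t]/(t^{p+1}))$ we have $\E(tX)=\gamma(t)(1+t^pD)$ for some $D\in\g$. On both homomorphisms, conjugation by $\lambda(c)$ has the effect of replacing $t$ by $c^dt$. So $D\in\g(\lambda;pd)$, and
$$\E(tX)\cdot Y\equiv Y+t^p\big(Y'+[D,Y]\big)\pmod{t^{p+1}}.$$
The roots of $H$ have height at most $p-1$ with respect to $J$, so $D$ has no component in $\g^S$. Since $Y\in\g^S$, neither does $[D,Y]$. Thus $Y'+[D,Y]\ne0$.
\end{proof}

This leaves the bad primes which are not torsion primes.

\begin{prop}\label{bad}
If $p$ is bad and is not a torsion prime for $G$, then $\exp$ does not extend to a $G$-equivariant morphism $\N(\g)\to G$.
\end{prop}

\begin{proof}
There are simple roots $\alpha,\beta$ with $\alpha(\beta^\vee)=-p$. They span a Levi subgroup $L$ of type $C_2$ if $p=2$, or $G_2$ if $p=3$. Let $U$ be generated by the positive root subgroups of $L$, and put $X=e_\alpha+e_\beta$. Write $u\in U$ as $\varphi_\beta(b)v$, where $v$ is a product of root elements for the other positive roots. We claim that $u\cdot X=X$ implies $b=0$.

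Modulo the root spaces in which $\alpha$ has coefficient $2$,
$$v\cdot X=e_\beta+e_\alpha+\sum_{j=1}^pa_je_{\alpha+j\beta}$$
for some $a_j\in k$. Here $a_p=0$, because $[e_{\alpha+(p-1)\beta},e_\beta]=\pm p\,e_{\alpha+p\beta}=0$. The coefficient of $e_{\alpha+p\beta}$ in $\varphi_\beta(b)\cdot e_{\alpha+j\beta}$ is $\pm\binom pjb^{p-j}$, which vanishes for $0<j<p$. So the coefficient of $e_{\alpha+p\beta}$ in $u\cdot X$ is $\pm b^p$, and the claim follows.

Suppose that $\E$ is an equivariant morphism extending $\exp$. Then $\E(tX)$ commutes with the central torus of $L$, and is contracted to $1$ by any cocharacter taking equal positive values on $\alpha$ and $\beta$. It therefore lies in $U$. It fixes $X$ by \eqref{fix}, so its coordinate $b(t)$ vanishes identically. However, the restriction of $\E$ to the plane $ke_\alpha+ke_\beta$ has a differential at $0$ which fixes $e_\alpha$ and $e_\beta$, since $\E$ extends $\exp$. So the curve $\E(tX)$ has tangent vector $X$ at $t=0$, which gives $b'(0)=1$, a contradiction.
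\end{proof}

\begin{remark}\label{sharp}
Let $G=Sp_4$ with $p=2$, or $G=G_2$ with $p=3$. Every nilpotent element is killed by the $[p^2]$-th power map, and every unipotent element has order dividing $p^2$. Yet there is not even an equivariant bijection of sets $\N(\g)\to\U(G)$. The image $u$ of the regular nilpotent element $X=e_\alpha+e_\beta$ would have the same centralizer as $X$, and so would be a regular unipotent element fixing $X$. As $X$ lies in the Lie algebra of only one Borel subgroup, $u$ would lie in $U$. Regularity then forces $b\ne0$, contrary to the claim above.
\end{remark}

\section{Statement of Main Result}

\begin{thm}\label{main}
Let $G$ be a connected reductive group over an algebraically closed field of any characteristic $p>0$. There is a unique $G$-equivariant homeomorphism
$$\exp:\N_1(\g)\xrightarrow{\ \sim\ }\U_1(G)$$
which agrees with $\varepsilon_\lambda$ on $\fu_\lambda$ for every restricted $\lambda$. It has the following properties.
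\begin{enumerate}
\item It agrees with $\varepsilon_P$ on $\fu_P$ for every restricted parabolic subgroup $P$.
\item For $0\ne X\in\N_1(\g)$, the map $t\mapsto\exp(tX)$ is a closed embedding of algebraic groups $\Ga\to G$ with differential $X$.
\item The following are equivalent:
\begin{enumerate}[(a)]
\item $p$ is not a torsion prime for $G$;
\item $\exp$ is an isomorphism of varieties;
\item there is an injective $G$-equivariant morphism $\N_1(\g)\to G$;
\item for all $X,Y\in\N_1(\g)$, the elements $\exp(X)$ and $\exp(Y)$ commute if and only if $[X,Y]=0$.
\end{enumerate}
\item The map $\exp$ extends to a $G$-equivariant morphism $\N(\g)\to G$ if and only if $p$ is separably good. In that case it extends to a Springer isomorphism satisfying (i) and (ii) of Theorem \ref{sobaje}.
\end{enumerate}
\end{thm}

\begin{proof}
Existence, uniqueness and (1) come from Theorem \ref{glue}. Part (2) follows from Proposition \ref{cover} and Lemma \ref{serre}, since $\varepsilon_\lambda$ is an isomorphism onto a closed subgroup.

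In (3), Proposition \ref{iso} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{torsion}(1). Since $\exp$ is an equivariant bijection, $\exp(X)$ commutes with $\exp(Y)$ if and only if $\exp(X)\cdot Y=Y$. If (b) holds, then $X$ and $\exp(X)$ have the same scheme-theoretic stabilizer. Comparing Lie algebras shows that $\exp(X)\cdot Y=Y$ if and only if $[X,Y]=0$, which is (d). If (d) holds, then $\exp(tX)\cdot Y=Y$ for all $t$ whenever $X,Y\in\N_1(\g)$ commute, and Proposition \ref{torsion}(2) gives (a).

For (4), suppose that $\exp$ extends to an equivariant morphism on $\N(\g)$. Then (c) holds, so $p$ is not a torsion prime, and $p$ is good by Proposition \ref{bad}. Conversely, let $p$ be separably good. As in the proof of Proposition \ref{iso}, we may assume that $G$ is simple. The isomorphism $\phi$ of Theorem \ref{sobaje} and the map $\exp$ are both equivariant, and they agree on $\fu_P$ for every restricted $P$. By Theorem \ref{npv} they agree on $\N_1(\g)$.
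\end{proof}

We finish with two consequences. The first includes Seitz's saturation theorem \cite{Sei} without its hypothesis that $p$ be good.

\begin{cor}
In every characteristic, the following hold.
\begin{enumerate}
\item If $u=\exp(X)$ has order $p$, then $\{\exp(tX)\mid t\in k\}$ is a canonical closed subgroup isomorphic to $\Ga$, which contains $u$ and lies in the center of $C_G(u)$.
\item The orbits in $\N_1(\g)$ are in bijection with the conjugacy classes in $\U_1(G)$, in a way that preserves centralizers, dimensions and the closure order.
\item If $G$ is defined over $\mathbb{F}_q$, then $\exp$ commutes with the Frobenius maps, and
$$\#\{u\in G(\mathbb{F}_q)\mid u^p=1\}=\#\{X\in\g(\mathbb{F}_q)\mid X^{[p]}=0\}.$$
\end{enumerate}
\end{cor}

\begin{proof}
For $t\ne0$ we have $C_G(\exp(tX))=C_G(tX)=C_G(X)=C_G(u)$. Together with Theorem \ref{main}(2) this gives (1). Part (2) holds for any equivariant homeomorphism. For (3), the Frobenius map of $G$ is a composite of the split Frobenius map, an automorphism preserving a pinning, and an inner automorphism. The first commutes with $\exp$ because each $\varepsilon_\lambda$ is defined over $\mathbb{F}_p$. The second is defined over $\Zp$, so it permutes the $\varepsilon_\lambda$. The third commutes with $\exp$ by equivariance.
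\end{proof}

In \cite[\S 2]{So2}, an \textit{exponential map} for $G$ is defined to be an injective equivariant map $\E:\N_1(\g)\to G$ such that each $t\mapsto\E(tX)$ is a homomorphism with differential $X$ whose image fixes the centralizer of $X$ in $\g$ pointwise. It is shown there that such a map gives a bijection between the commuting $r$-tuples in $\N_1(\g)$ and the homomorphisms to $G$ from the $r$-th Frobenius kernel of $\Ga$, a question going back to \cite{SFB}. We can now say exactly which reductive groups have one.

\begin{cor}
A connected reductive group $G$ has an exponential map in the sense of \cite{So2} if and only if $p$ is not a torsion prime for $G$.
\end{cor}

\begin{proof}
If $p$ is not a torsion prime then $\exp$ is such a map, by Theorem \ref{main} and \eqref{fix}. Otherwise there is none, by Proposition \ref{torsion}(2).
\end{proof}

\end{document}
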